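\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rp}{\mathbb{R}_{+}^{\times}}
\newcommand{\omax}{\otimes_{\max}}

\begin{document}

\title[Picard groups and classification of tensor products]{Picard groups and classification of certain non-nuclear tensor products}
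\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Picard group; Morita equivalence; Reduced group C$^*$-algebra; Classification; Razak--Jacelon algebra}
\subjclass[2020]{Primary 46L35, Secondary 46L06; 46L08; 46L09}

\begin{abstract}
We study the tensor product of a separable simple nuclear C$^*$-algebra $D$ with a reduced group C$^*$-algebra $C_r^*(\Gamma)$. If $\Gamma$ is an ICC hyperbolic group or a free product of infinite abelian groups, then $D\otimes C_r^*(\Gamma)$ determines both $D$ and the factor $L(\Gamma)$ up to Morita equivalence, and $\Pic(D)$ is a retract of its Picard group. For these free products, which include the free groups, and for all $\cZ$-stable $D$ satisfying the UCT, we classify the tensor products up to Morita equivalence. The invariant consists of $D$ together with the K-theory of the tensor product and its pairing with traces, and every isomorphism of invariants lifts. The Elliott invariant alone is not complete. We also obtain a unique factorization theorem for reduced C$^*$-algebras of products of hyperbolic groups.
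\end{abstract}
\maketitle

\section{Introduction}
Let $P$ be a separable C$^*$-algebra. The isomorphism classes of $P$-$P$-equivalence bimodules form the Picard group $\Pic(P)$ of Brown, Green and Rieffel \cite{BGR}, which is isomorphic to $\Out(P\otimes\K)$. Nawata \cite{N1} obtained an exact sequence
\[
1\longrightarrow \Out(P)\longrightarrow \Pic(P)\stackrel{T}{\longrightarrow}\mathcal{F}(P)\longrightarrow 1
\]
for simple exact $\cZ$-stable stably projectionless $P$ whose only traces are the multiples of one tracial state. Here $T$ is the trace scaling constant, and its image $\mathcal{F}(P)$ is the fundamental group. His non-nuclear examples are $\cW\otimes C_r^*(\F_n)$, where $\cW$ is the Razak--Jacelon algebra. For nuclear $P$, classification theory tells us which algebras are Morita equivalent to $P$ and which symmetries of the invariant come from $\Pic(P)$. It is natural to ask the same questions for the tensor product of an arbitrary classifiable algebra with $C_r^*(\F_n)$.

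Classification has recently been extended to reduced free products by Hirshberg and Phillips \cite{HP} and by Elliott, Li and Niu \cite{ELN}. The free group factors were shown to be isomorphic in \cite{OA}, and Shlyakhtenko \cite{Sh} proved the same for the C$^*$-algebras of free semicircular systems. The work closest to ours is Nawata's paper \cite{N2} on tensor products of $C_r^*(\F_n)$ with $\cW$ and with the Cuntz algebra. That $\cW\otimes C_r^*(\F_n)$ and $\mathcal{O}_2\otimes C_r^*(\F_n)$ do not depend on $n$ is the case of our classification in which all K-groups vanish, and we do not claim it as new.

In this paper we shall first show that the nuclear tensor factor can always be recovered. Let $D_1$ and $D_2$ be separable simple nuclear C$^*$-algebras. Let $\Gamma_1$ and $\Gamma_2$ be non-trivial ICC hyperbolic groups or free products of infinite abelian groups, and put $P_i=D_i\otimes C_r^*(\Gamma_i)$. Then every $P_1$-$P_2$-equivalence bimodule canonically determines a $D_1$-$D_2$-equivalence bimodule $X$ and a Morita equivalence $Y$ between $L(\Gamma_1)$ and $L(\Gamma_2)$ (Theorem \ref{thm:rigid}). No trace, UCT or $\cZ$-stability is assumed. For example, the purely infinite algebra $\mathcal{O}_2\otimes C_r^*(\Gamma)$ determines $L(\Gamma)$ up to amplification. This is a C$^*$-analogue of Popa's unique McDuff decomposition \cite{Po}. We also obtain an analogue of the unique prime factorization theorem of Ozawa and Popa \cite{OP}.

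Our main result (Theorem \ref{thm:main}) is a converse. Assume that the $D_i$ are $\cZ$-stable and satisfy the UCT, and that the $\Gamma_i$ are free products of infinite abelian groups. Suppose that we are given a $D_1$-$D_2$-equivalence bimodule $X$, a number $t>0$ and an isomorphism $\kappa$ of $K_*(P_1)$ onto $K_*(P_2)$. We shall show that these come from a $P_1$-$P_2$-equivalence bimodule, with $t=\dim Y$, if and only if
\[
\langle \kappa(x),\sigma\otimes\tau\rangle=t\,\langle x,\Tr_\sigma^X\otimes\tau\rangle
\]
for all $x\in K_0(P_1)$ and all traces $\sigma$ on $D_2$. This classifies the algebras $D\otimes C_r^*(\F_n)$ for all classifiable $D$ and computes their fundamental groups. Two of them may have the same Elliott invariant and generate the same II$_1$ factor without being Morita equivalent. For Nawata's examples we find that $\Out(\cW\otimes C_r^*(\F_n))$ maps onto the whole of $\Pic(\cW)$.

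The first theorem is based on the Akemann--Ostrand property, used as in Ozawa's work \cite{O1}, and on Haagerup's method of self-polar forms (see \cite{P1} and \cite{BMO}). For the converse we adapt the method of trace-kernel extensions of Schafhauser \cite{Sc} and of Carri\'on, Gabe, Schafhauser, Tikuisis and White \cite{CGSTW}. That method treats nuclear maps, and our isomorphisms are not nuclear. We therefore fix a map modulo nuclear maps, and change its K-theory on the part of the trace-kernel ideal where it is nuclear. This half of the paper uses the recent preprints \cite{HP}, \cite{Sh} and \cite{Sz}, and also \cite{ET} when there are several traces.

\section{The Picard group}\label{sec:Picard}
In this section we shall construct the invariants $X$ and $Y$. We write $\otimes$ for the minimal and $\odot$ for the algebraic tensor product, and put $Q_\infty=\ell^\infty(\mathbb{N},Q)/c_0(\mathbb{N},Q)$. The cone of densely defined lower semicontinuous traces on $Q$ is $T(Q)$, and the set of tracial states is $T_1(Q)$. A $D_1$-$D_2$-equivalence bimodule $X$ carries $\sigma\in T(D_2)$ to a trace $\Tr_\sigma^X\in T(D_1)$ (see \cite[Section 2]{N1}). It also induces an isomorphism $K_*(X)$ of $K_*(D_1)$ onto $K_*(D_2)$, and $\langle K_0(X)x,\sigma\rangle=\langle x,\Tr_\sigma^X\rangle$.

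An \textit{equivalence correspondence} between II$_1$ factors $M_1$ and $M_2$ is a normal Hilbert $M_1$-$M_2$-bimodule $Y$ on which the two actions are the commutants of each other. Let $\dim Y$ be its right dimension. Then $M_1$ is isomorphic to the amplification of $M_2$ by $\dim Y$.

Let $\cC$ be the full group C$^*$-algebra of $\F_\infty$, and define
\[
\fJ(P):=\ker(P\omax\cC\to P\otimes\cC).
\]
A completely positive (c.p.) map $\theta$ of $P$ to $Q$ induces a c.p.\ map $\fJ(\theta)$ of $\fJ(P)$ to $\fJ(Q)$, the restriction of $\theta\otimes\id$. The following facts are essentially known.

\begin{lem}\label{lem:J}
Let $P$ be an exact C$^*$-algebra and $Q$ any C$^*$-algebra.

(i) A contractive c.p.\ map $\theta$ of $P$ to $Q$ is nuclear if and only if $\fJ(\theta)=0$.

(ii) Suppose that $P\omax\cC$ acts non-degenerately on a Hilbert space with $\cC''=P'$. If $\fJ(P)$ acts as zero, then $P''$ is injective.

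(iii) The natural homomorphism of $Q_\infty\omax\cC$ to $(Q\omax\cC)_\infty$ is injective.

(iv) If $D$ is nuclear, then $\fJ(D\otimes P)=D\otimes\fJ(P)$.
\end{lem}
\begin{proof}
(i) If $\theta$ is nuclear, then $\theta\otimes\id$ factors through $P\otimes\cC$. Conversely assume that $\fJ(\theta)=0$. Adding units, we may assume that $\theta$ is unital. The hypothesis persists if $\cC$ is replaced with the full C$^*$-algebra of any free group. We choose one that maps onto $Q'$ in the universal representation of $Q$. Represent $P$ faithfully on $\cH$, and extend the product map of $P\otimes\cC$ to a c.p.\ map on $B(\cH)\otimes\cC$. Since $\cC$ is in the multiplicative domain, this extends $\theta$ to a c.p.\ map of $B(\cH)$ to $Q^{**}$. By exactness $\theta$ is nuclear as a map to $Q^{**}$, and hence as a map to $Q$.

(ii) Exact algebras are locally reflexive \cite[Chapter 9]{BO}, so the product map is continuous on $P''\otimes\cC$. The extension argument in (i) gives a conditional expectation onto $P''$.

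(iii) Since $\cC$ has the lifting property, $\ell^\infty(\mathbb{N},Q)\omax\cC$ embeds in $\ell^\infty(\mathbb{N},Q\omax\cC)$ by \cite{P2}. Now divide by $c_0(\mathbb{N},Q\omax\cC)$.

(iv) Tensor the defining short exact sequence with $D$.
\end{proof}

\begin{Def}
Let $\mathfrak{G}$ be the class of non-trivial countable groups that are C$^*$-simple, bi-exact and weakly amenable. Let $\mathfrak{G}_0$ be the class of free products of at least two and at most countably many countably infinite abelian groups.
\end{Def}

The class $\mathfrak{G}$ contains $\mathfrak{G}_0$ and all non-trivial ICC hyperbolic groups. See \cite{Av} and \cite{DGO} for C$^*$-simplicity, \cite[Chapter 15]{BO} and \cite{O2} for bi-exactness, and \cite{BP} and \cite{O3} for weak amenability.

Let $\Gamma\in\mathfrak{G}$. Then $A=C_r^*(\Gamma)$ is exact and has a unique tracial state $\tau$. The left and right regular representations $\lambda$ and $\rho$ define a homomorphism of $A\otimes A^{\mathrm{op}}$ to the Calkin algebra. Since $\Gamma$ is not amenable, the irreducible algebra $C^*(\lambda,\rho)$ meets, and hence contains, $\K(\ell^2\Gamma)$. In particular $L(\Gamma)$ is a full factor. An $L(\Gamma)$-module $Y$ of finite dimension is cut out of some $(\ell^2\Gamma)^k$ by a projection in the commutant. Therefore
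\begin{equation}\label{eq:compact}
\K(Y)\subseteq C^*(A,L(\Gamma)')\subseteq B(Y).
\end{equation}

The following proposition allows us to treat algebras without traces.

\begin{pro}\label{pro:bidual}
Let $\Gamma\in\mathfrak{G}$, and let $D$ be a nuclear C$^*$-algebra. Then every non-injective factor representation of $P=D\otimes C_r^*(\Gamma)$ is quasi-equivalent to $\pi\otimes\lambda$ for a factor representation $\pi$ of $D$.
\end{pro}
\begin{proof}
We may assume that $D$ is unital. Put $\cN=D^{**}\bar{\otimes}L(\Gamma)$. Then $\cN=zP^{**}$ for a central projection $z$, and it suffices to show that $(1-z)P^{**}$ is injective.

Weak amenability gives finitely supported Fourier multipliers $m_i$ that have bounded cb-norms and converge pointwise to the identity on $C_r^*(\Gamma)$. The maps $\id\otimes m_i$ carry $\cN$ into $D^{**}\otimes C_r^*(\Gamma)\subseteq P^{**}$. A cluster point is a completely bounded map of $\cN$ to $P^{**}$ that is the canonical inclusion on $P$. By a theorem of Haagerup and of Christensen and Sinclair (see \cite[Chapter 23]{P1} and \cite{CS}), a von Neumann subalgebra that is the range of a completely bounded projection is the range of a conditional expectation. Applying this to $P^{**}\subseteq\cN^{**}$, we obtain a unital c.p.\ map $\Psi$ of $\cN$ to $P^{**}$ that is the canonical inclusion on $P$.

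We shall show that the $P$-$P$-bimodule $L^2(P^{**})$ is weakly contained in $L^2(\cN)$. For a state $\psi$ on a C$^*$-algebra, an element $x$ of that algebra and $t>0$, put
\[
F_t(\psi,x)=\inf_y\,\psi\bigl(t(x-y)^*(x-y)+yy^*\bigr).
\]
The formula of Pusz and Woronowicz \cite{PW} says that, in the standard form,
\begin{equation}\label{eq:PW}
\langle x\psi^{1/2}x^*,\psi^{1/2}\rangle=\frac{1}{\pi}\int_0^\infty F_t(\psi,x)\,t^{-3/2}\,dt .
\end{equation}
Let $\varphi$ be a state on $P$, and put $\psi=\varphi\circ\Psi$. The Schwarz inequality and Kaplansky's theorem give $F_t(\psi,x)=F_t(\varphi,x)$ for $x\in P$.

Fix finitely many pairs $(t_j,x_j)$, and consider the concave function $F=\sum_jF_{t_j}(\cdot,x_j)$ on the states of $\cN$. We have $F(\omega)=\inf\omega(\mathcal{K})$, where
\[
\mathcal{K}=\Bigl\{k\in\cN\ \Big|\ k\geq\sum_j \bigl(t_j(x_j-y_j)^*(x_j-y_j)+y_jy_j^*\bigr)\text{ for some }y_j\in\cN\Bigr\}.
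\]
This set is convex. It is weak$^*$ closed by the Krein--\v{S}mulian theorem, because a bound on $k$ bounds the $y_j$.

We claim that $(\psi,F(\psi))$ is a weak$^*$ limit of pairs $(\omega,c)$ with $\omega$ a normal state and $c\leq F(\omega)$. Otherwise there exist a self-adjoint $m\in\cN$ and $\mu\geq0$ such that $\mu F(\omega)\leq\omega(m)$ for all normal states $\omega$, while $\mu F(\psi)>\psi(m)$. The case $\mu=0$ is impossible, so we may take $\mu=1$. A normal functional that is bounded below on $\mathcal{K}$ is positive. Hence no normal functional separates $m$ from $\mathcal{K}$, and $m\in\mathcal{K}$. This gives the contradiction $F(\psi)\leq\psi(m)$.

Each $F_t(\cdot,x)$ is upper semicontinuous. Hence the claim yields a net of normal states $\omega_i$ with $F_t(\omega_i,x)\to F_t(\varphi,x)$ for all $t>0$ and $x\in P$. These functions of $t$ are increasing and bounded by $\min(t,1)\|x\|^2$, so the integrals in (\ref{eq:PW}) converge. By polarization, the vector state of $\varphi^{1/2}$ on $P\odot P^{\mathrm{op}}$ is a limit of vector states on $L^2(\cN)$. The vectors $\varphi^{1/2}$ span $L^2(P^{**})$, and so the weak containment follows.

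Consequently the action of $P\odot P^{\mathrm{op}}$ on $(1-z)L^2(P^{**})$ extends to $D\otimes D^{\mathrm{op}}\otimes C^*(\lambda,\rho)$. The essential subspace of $1\otimes1\otimes\K(\ell^2\Gamma)$ has the form $\cH\otimes\ell^2\Gamma$, with $D$ acting on $\cH$. The left action of $P$ on this subspace extends normally to $\cN$, so the subspace is zero. Therefore the action factors through $P\otimes P^{\mathrm{op}}$. Exact algebras have property C \cite[Chapter 9]{BO}, so the action is also continuous on $P^{**}\otimes(P^{**})^{\mathrm{op}}$. Hence $(1-z)P^{**}$ is injective.
\end{proof}

\begin{thm}\label{thm:rigid}
For $i=1,2$, let $D_i$ be a separable simple nuclear C$^*$-algebra, let $\Gamma_i\in\mathfrak{G}$, and put $P_i=D_i\otimes C_r^*(\Gamma_i)$. Let $Z$ be a $P_1$-$P_2$-equivalence bimodule. Then there exist a $D_1$-$D_2$-equivalence bimodule $X$ and an $L(\Gamma_1)$-$L(\Gamma_2)$-equivalence correspondence $Y$ such that
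\begin{equation}\label{eq:XY}
Z\otimes_{P_2}(D_2\otimes\ell^2\Gamma_2)\cong X\otimes Y
\end{equation}
as Hilbert $D_2$-modules with a left action of $P_1$ and a right action of $L(\Gamma_2)$. The classes of $X$ and $Y$ are unique and depend multiplicatively on $Z$. Moreover
\begin{equation}\label{eq:trace}
\Tr^Z_{\sigma\otimes\tau}=(\dim Y)\,\Tr^X_\sigma\otimes\tau\qquad(\sigma\in T(D_2)).
\end{equation}
\end{thm}
\begin{proof}
Let $\cE$ be the left side of (\ref{eq:XY}), let $L$ be the right action of $L(\Gamma_2)$ on $\cE$, and let $\mathcal{T}$ be the closed linear span of $P_1L$. The closed span of $P_2L$ on $\cE_0=D_2\otimes\ell^2\Gamma_2$ contains $\K(\cE_0)=D_2\otimes\K(\ell^2\Gamma_2)$. The creation operators $T_\zeta:\cE_0\to\cE$, $\zeta\in Z$, commute with $L$ and satisfy $T_\zeta P_2T_{\zeta'}^*\subseteq P_1$. Hence $\K(\cE)$ is an ideal of $\mathcal{T}$. It is simple, being Morita equivalent to $D_2$.

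Localize $\cE$ at an irreducible representation of $D_2$. We obtain a Hilbert space $\cH$ on which $\mathcal{T}$ acts faithfully, $\K(\cE)$ acts non-degenerately and $P_1'=L$. Thus $P_1''$ is a finite or infinite amplification of $L(\Gamma_2)$. By Proposition \ref{pro:bidual}, $P_1''=N\bar{\otimes}L(\Gamma_1)$, where $N$ is the injective factor generated by $D_1$. Since $P_1''$ is semifinite and not McDuff, $N$ is of type I.

Hence $\cH=\cH_1\otimes Y$, where $D_1$ acts irreducibly on $\cH_1$, and $L(\Gamma_1)$ and $L$ act on $Y$ as the commutants of each other. By (\ref{eq:compact}), $D_1\otimes\K(Y)$ is another simple ideal of $\mathcal{T}$ that acts non-degenerately. It follows that
\[
D_1\otimes\K(Y)=\K(\cE).
\]
Put $X=(1\otimes e)\cE$ for a rank one projection $e$ on $Y$. Then $X$ is a $D_1$-$D_2$-equivalence bimodule and $\cE\cong X\otimes Y$. This isomorphism respects $P_1$ and $L$, because they act as multipliers of $\K(\cE)$.

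The correspondence $Y$ is unique, since it is irreducible and $\cH$ is a multiple of it. An isomorphism of $X\otimes Y$ onto $X'\otimes Y$ commutes with $\K(Y)$ by (\ref{eq:compact}), so $X$ is unique.

Let $Z'$ be a $P_2$-$P_3$-equivalence bimodule with invariants $X'$ and $Y'$. We obtain $X'\otimes Y'$ from $\cE_0$ by tensoring with $X'$ over $D_2$, taking $k$ copies, and cutting down by a projection of $M_k(L(\Gamma_2))$ acting on the right. These operations commute with $Z\otimes_{P_2}-$. Hence $Z\otimes Z'$ has the invariants $X\otimes_{D_2}X'$ and $Y\otimes_{L(\Gamma_2)}Y'$.

Finally, localize (\ref{eq:XY}) at the GNS representation of $\sigma$. We obtain a right module over $\pi_\sigma(D_2)''\bar{\otimes}L(\Gamma_2)$. Both sides of (\ref{eq:trace}) are the restriction to $P_1$ of the canonical trace on its commutant.
\end{proof}

The bimodule $X\otimes C_r^*(\Gamma)$ has the invariants $X$ and $\ell^2\Gamma$. Hence we have the following corollary.

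\begin{cor}\label{cor:cancel}
If $P_1$ and $P_2$ are Morita equivalent, then so are $D_1$ and $D_2$, and $L(\Gamma_1)$ is isomorphic to an amplification of $L(\Gamma_2)$. Moreover $[Z]\mapsto[X]$ is a split surjective homomorphism of $\Pic(P_1)$ onto $\Pic(D_1)$.
\end{cor}

\section{Equivalence modulo nuclear maps}\label{sec:mod}
In this section we shall prove an isomorphism theorem for exact C$^*$-algebras. Let $Q$ be a separable C$^*$-algebra such that $T_1(Q)$ is compact, possibly empty. Put $\|x\|_2=\sup_{\sigma\in T_1(Q)}\sigma(x^*x)^{1/2}$, which is zero if $T_1(Q)$ is empty. Let $J_Q\subseteq Q_\infty$ be the ideal of $\|\cdot\|_2$-null sequences, and let $q$ be the quotient map by $J_Q$. The images of the bounded $\|\cdot\|_2$-Cauchy sequences form the tracial completion $\overline{Q}\subseteq Q_\infty/J_Q$. If $Q$ has a unique tracial state $\tau$, then $\overline{Q}=\pi_\tau(Q)''$. We denote the inclusion of $Q$ in $Q_\infty$ by $\iota_Q$, and often omit it.

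\begin{Def}\label{def:equiv}
Let $P$ and $Q$ be as above. A \textit{morphism modulo nuclear maps} from $P$ to $Q$ is a pair of homomorphisms $\alpha:P\to\overline{Q}$ and $\beta:\fJ(P)\to\fJ(Q)$ with the following properties. First, $\sigma\circ\alpha\in T_1(P)$ for all $\sigma\in T_1(Q)$. Second, there exist contractive c.p.\ maps $\theta_n:P\to Q$ such that
\[
\|\theta_n(x)-\alpha(x)\|_2\to0\quad(x\in P),\qquad \|\fJ(\theta_n)(w)-\beta(w)\|\to0\quad(w\in\fJ(P)).
\]
A homomorphism $p:P\to Q$ \textit{represents} $(\alpha,\beta)$ if we can take $\theta_n=\Ad(u_n)\circ p$ with unitaries $u_n\in1+Q$.
\end{Def}

The map $\alpha$ extends to $\overline{P}$. Such pairs can be composed, as one sees from the maps $\theta'_{k(n)}\circ\theta_n$ with $k(n)$ increasing rapidly. We call an invertible pair an \textit{equivalence}, and write $P\approx Q$ if one exists.

For the rest of this section we assume that $P$ and $Q$ satisfy the following condition.
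\begin{itemize}
\item[($*$)] The algebra is separable, simple, exact, non-nuclear, non-unital and $\cZ$-stable. It satisfies the UCT, has no unbounded trace, and has a compact, possibly empty, set of tracial states.
\end{itemize}
By \cite{R2}, $Q$ has strict comparison if it has a trace, and is purely infinite otherwise. If $Q$ has at most one tracial state, the next lemma is an elementary fact about II$_1$ factors.

\begin{lem}\label{lem:completion}
(i) The pairing with traces identifies $K_0(\overline{Q})$ with $\mathrm{Aff}\,T_1(Q)$, and $K_1(\overline{Q})=0$.

(ii) If $S\subseteq Q_\infty/J_Q$ is a separable C$^*$-subalgebra, then every unitary in $S'\cap Q_\infty/J_Q$ equals $e^{ih}$ for a self-adjoint $h\in S'\cap Q_\infty/J_Q$.
\end{lem}
\begin{proof}
Since $Q$ is $\cZ$-stable, $\overline{Q}$ has complemented partitions of unity. The description of $K_0$ and statement (ii) are known consequences of this; see \cite{CCEGSTW} and \cite{CETW}. Moreover $\overline{Q}$ has real rank zero and stable rank one \cite{ET}.

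Take orthogonal projections $p_n\in\overline{Q}$ of constant trace $2^{-n}$. They are full, so a given class in $K_1(\overline{Q})$ is represented by a unitary $u_n$ in each $p_n\overline{Q}p_n$. By \cite{Lin}, $u_n+u_{n+1}^*$ is connected to the unit of its corner by a path of length at most $2\pi$. Bracketing the sum $u_1+u_2^*+u_3+u_4^*+\cdots$ in two ways, we see that the class is zero.
\end{proof}

We recall what we need from KK-theory. For non-separable $B$, let $KK(P,B)$ be the inductive limit over the separable subalgebras of $B$. Since $P$ satisfies the UCT, $KK(P,\cdot)$ has natural six-term sequences for all extensions, and it agrees with nuclear KK-theory \cite{Sk}.

Consider a separable extension $0\to H\to E\to P\to0$ with $H$ stable. A c.p.\ section $\theta$ is \textit{weakly nuclear} if $h^*\theta(\cdot)h$ is a nuclear map to $H$ for every $h\in H$. Assume that $\overline{yHy^*}$ is stable and full in $H$ for every $y\in E\setminus H$. Since $P$ is non-unital, the extension is then nuclearly absorbing \cite{EK}, \cite{G1}. This has the following consequences, in which a \textit{splitting} is a section that is a homomorphism.
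\begin{itemize}
\item[(K1)] If there is a weakly nuclear contractive section and the class of the extension in $KK^1(P,H)$ is zero, then there is a weakly nuclear splitting.
\item[(K2)] If $\varphi$ is a weakly nuclear splitting, then every element of $KK(P,H)$ is the class $[\psi,\varphi]$ of a Cuntz pair, for some weakly nuclear splitting $\psi$.
\item[(K3)] Weakly nuclear splittings with $[\psi,\varphi]=0$ are approximately unitarily equivalent by unitaries in $1+H$.
\end{itemize}
For (K1) and (K2) see \cite{Sc}. Statement (K3) is the nuclear case of Szab\'o's uniqueness theorem \cite[Theorem C]{Sz}.

For contractive c.p.\ maps $\theta,\theta':P\to Q_\infty$, write $\theta\equiv\theta'$ if $q\theta=q\theta'$ and $\fJ(\theta)=\fJ(\theta')$. By Lemma \ref{lem:J}(iii), we may regard $\fJ(\theta)$ as a map to $(Q\omax\cC)_\infty$. We say that $\theta$ \textit{lifts} an equivalence $(\alpha,\beta)$ if $q\theta=\alpha$ and $\fJ(\theta)=\beta$. We call $\theta$ \textit{admissible} if its conjugate by some unitary in $1+Q_\infty$ lifts an equivalence.

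Let $\theta$ be admissible, and put $\Theta=\theta\otimes\id_\cC$. Identifying $x$ with $x\otimes1$, define
\[
N:=\{x\in J_Q\ |\ \Theta(w)x=x\Theta(w)=0\text{ for all }w\in\fJ(P)\}.
\]
This hereditary subalgebra depends only on the $\equiv$-class of $\theta$. The ideal $\fJ(P)$ is in the multiplicative domain of $\Theta$, so $\Theta(w)\theta(a)=\Theta(wa)$ and $\theta(a)\Theta(w)=\Theta(aw)$. It follows that $\theta(P)$ multiplies $N$, that $\theta(ab)-\theta(a)\theta(b)\in N$, and that $\theta(a)-\theta'(a)\in N$ whenever $\theta'\equiv\theta$. For $h\in N$ the map $h^*\theta(\cdot)h$ is nuclear by Lemma \ref{lem:J}(i).

Since $P$ is simple and $\fJ(P)\neq0$, we have $a\fJ(P)\neq0$ for $a\neq0$. Hence $\theta(P)+N$ is a C$^*$-algebra whose quotient by $N$ is $P$. We regard states on $P$ as states on this algebra.

\begin{lem}\label{lem:excise}
Let $\omega$ be a pure state on $P$, let $E_0\subseteq\theta(P)+N$ be a separable C$^*$-subalgebra containing $\theta(P)$, and let $x\in J_Q$ be positive. Then there exists $s\in J_Q$ such that
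\[
s^*s=x,\qquad ss^*\in N,\qquad s^*ys=\omega(y)x\quad(y\in E_0).
\]
In particular, $N$ is full in $J_Q$.
\end{lem}
\begin{proof}
We may assume that $\|x\|\leq1$ and that $\theta$ lifts $(\alpha,\beta)$. By \cite{AAP} there are positive contractions $e_k\in E_0$ such that $\omega(e_k)=1$ and $\|e_kye_k-\omega(y)e_k^2\|\to0$ for $y\in E_0$. Fix $k$, represent $e_k$ by positive contractions $e_{k,n}$, and put $g_n=(e_{k,n}-1+1/k)_+$. The element $g=(g_n)_n$ has a non-zero image $a$ in $P$.

If $Q$ has traces, then $\sigma(g_n)\to\sigma(\alpha(a))$ uniformly on $T_1(Q)$, and the limit is bounded away from zero. We can represent $x$ by positive elements $x_n$ with $\sup_\sigma d_\sigma(x_n)\to0$. If $Q$ has no trace, then $g\beta(w)=\beta(aw)$ is a non-zero constant sequence for some $w$. Hence $g_n\neq0$ for all large $n$. In either case $x_n\precsim g_n$ for all large $n$.

Therefore there exists $s_k\in Q_\infty$ with $s_k^*s_k=x$ and $\|e_ks_k-s_k\|\leq1/k$. Then $s_k^*ys_k\to\omega(y)x$ for $y\in E_0$. A diagonal argument gives $s$ with $s^*s=x$ and $s^*ys=\omega(y)x$. The map $s^*\theta(\cdot)s$ has rank one, so $s^*\Theta(w^*w)s=0$ for $w\in\fJ(P)$. Hence $\Theta(w)s=0$ and $ss^*\in N$.
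\end{proof}

\begin{lem}\label{lem:separable}
Let $\theta\equiv\theta'$ be admissible. Every separable subset of $N$ is contained in a separable stable subalgebra $H\subseteq N$ with the following properties. The space $E=\theta(P)+H$ is an extension of $P$ by $H$ to which (K1)--(K3) apply. The maps $\theta$ and $\theta'$ are weakly nuclear sections. Every weakly nuclear splitting $\psi$ satisfies $\psi\equiv\theta$.
\end{lem}
\begin{proof}
Enlarging the subset countably many times, we obtain a separable $H\subseteq N$ such that:
\begin{itemize}
\item[(a)] $\theta(P)$ multiplies $H$, and $H$ contains all $\theta(ab)-\theta(a)\theta(b)$ and $\theta(a)-\theta'(a)$;
\item[(b)] $\theta$ and $\theta'$ are weakly nuclear with respect to $H$;
\item[(c)] $h\precsim y$ in $E$ for all $h\in H_+$ and $y\in E_+\setminus H$.
\end{itemize}
For (b) we adjoin the ranges of finite-dimensional approximations, which can be taken in the hereditary subalgebra $N$. For (c) we let $h$ and $y$ run through countable dense sets, and adjoin an element $s\in N$ with $s^*s=h$ and $s^*ys=\|y+N\|h$. It exists by Lemma \ref{lem:excise}.

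Let $y\in E_+\setminus H$ and $H_y=\overline{yHy}$. By (c), $H_y$ is full in $H$. Let $h,e\in H_y$ be positive contractions with $eh=h$, and let $\epsilon>0$. Since $h\precsim(1-e)y(1-e)$, there is $v\in H_y$ such that $v^*v=(h-\epsilon)_+$ and $vv^*$ is orthogonal to $h$. Hence $H_y$ is stable by the criterion of Hjelmborg and R\o rdam \cite{HR}. Taking $y$ strictly positive, we see that $H$ is stable.

Let $\psi$ be a weakly nuclear splitting and $w\in\fJ(P)$. Then $(\psi\otimes\id)(w)-\Theta(w)$ lies in the closure of $H\odot\cC$. Both terms annihilate $H$ by weak nuclearity, so the difference is zero.
\end{proof}

Since $N$ is a full hereditary subalgebra of $J_Q$, the group $KK^*(P,J_Q)$ is the inductive limit of the groups $KK^*(P,H)$ for such $H$. Also, approximately unitarily equivalent homomorphisms of $P$ to $Q_\infty$ are unitarily equivalent. Hence (K2) and (K3) give the following proposition.

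\begin{pro}\label{pro:lifts}
Let $\varphi:P\to Q_\infty$ be an admissible homomorphism.

(i) Every element of $KK(P,J_Q)$ equals $[\psi,\varphi]$ for some homomorphism $\psi\equiv\varphi$.

(ii) If $\psi\equiv\varphi$ is a homomorphism and $[\psi,\varphi]=0$ in $KK(P,J_Q)$, then $\psi=\Ad(u)\varphi$ for a unitary $u\in1+Q_\infty$.
\end{pro}

We say that a graded homomorphism $\kappa:K_*(P)\to K_*(Q)$ is \textit{compatible} with $\alpha$ if $\langle\kappa(x),\sigma\rangle=\langle x,\sigma\circ\alpha\rangle$ for all $x\in K_0(P)$ and $\sigma\in T_1(Q)$.

\begin{pro}\label{pro:existence}
Let $(\alpha,\beta)$ be an equivalence from $P$ to $Q$, and let $\kappa$ be compatible with $\alpha$. Then $(\alpha,\beta)$ is represented by a homomorphism $p:P\to Q$ with $K_*(p)=\kappa$.
\end{pro}
\begin{proof}
Put $B=q^{-1}(\overline{Q})$. Lift $\kappa$ to $KK(P,Q)$, and let $\xi$ be its image in $KK(P,B)$. By Lemma \ref{lem:completion}(i) and the UCT, $q_*\xi=[\alpha]$. Hence the boundary $\partial[\alpha]\in KK^1(P,J_Q)$ is zero.

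Let $\theta$ lift $(\alpha,\beta)$. By naturality, the class of the extension $\theta(P)+H$ vanishes for sufficiently large $H$. By (K1) there is a homomorphism $\psi\equiv\theta$. The class $\xi-[\psi]$ comes from $KK(P,J_Q)$. Using Proposition \ref{pro:lifts}(i), we may therefore assume that $[\psi]=\xi$.

Let $r:\mathbb{N}\to\mathbb{N}$ satisfy $r(n)\to\infty$, and let $r^*$ be the endomorphism $(x_n)_n\mapsto(x_{r(n)})_n$ of $B$. Then $r^*\psi\equiv\psi$. Put $c_r=[r^*\psi,\psi]\in KK(P,J_Q)$. Since $r^*\xi=\xi$, the class $c_r$ lies in $\partial KK^1(P,\overline{Q})$. Every reindexing is the identity on $\overline{Q}$, and so fixes this subgroup pointwise. Hence $c_{r\circ r'}=c_r+c_{r'}$.

The maps $e_0(n)=2n$ and $e_1(n)=2n+1$ have a common left inverse, so $c_{e_0}=c_{e_1}$. Given $r$, choose $r'$ with $r'\circ e_0=r$ and $r'\circ e_1=\id$. Then $c_r=c_{r'}+c_{e_1}=0$.

By Proposition \ref{pro:lifts}(ii), $\psi$ is unitarily equivalent to all its reindexings. Such a homomorphism is unitarily equivalent to a homomorphism $p$ with values in $Q$ \cite[Section 4]{G2}. Then $p$ represents $(\alpha,\beta)$. Since $K_*(\iota_Q)$ is injective, $K_*(p)=\kappa$.
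\end{proof}

\begin{thm}\label{thm:iso}
Let $P$ and $Q$ satisfy ($*$), and let $(\alpha,\beta)$ be an equivalence from $P$ to $Q$. Then every isomorphism $\kappa:K_*(P)\to K_*(Q)$ compatible with $\alpha$ is induced by an isomorphism of $P$ onto $Q$ that represents $(\alpha,\beta)$.
\end{thm}
\begin{proof}
Proposition \ref{pro:existence} gives $p:P\to Q$ for $(\alpha,\beta)$ and $\kappa$, and $p':Q\to P$ for their inverses. By the UCT, $p$ is a KK-equivalence. Composing the two representing sequences, we find unitaries $u\in1+P_\infty$ and $u'\in1+Q_\infty$ such that
\[
\Ad(u)p'p\equiv\iota_P,\qquad \Ad(u')pp'\equiv\iota_Q .
\]
By Proposition \ref{pro:lifts}(i), there is a homomorphism $\psi\equiv\Ad(u)p'$ of $Q$ to $P_\infty$ with
\[
p^*[\psi,\Ad(u)p']=-[\Ad(u)p'p,\iota_P].
\]
Then $\psi p\equiv\iota_P$ and $[\psi p,\iota_P]=0$. After conjugating $\psi$ by a unitary, we have $\psi p=\iota_P$.

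Let $p_\infty:P_\infty\to Q_\infty$ be induced by $p$. Since $\psi$ is $\equiv$-equivalent to a unitary conjugate of $p'$, there is a unitary $v\in1+Q_\infty$ such that $\Ad(v)p_\infty\psi\equiv\iota_Q$. Let $c\in KK(Q,J_Q)$ be the class of this pair. Then $p^*c=[\Ad(v)p,p]$, and $q(v)$ commutes with $q(p(P))$.

By Lemma \ref{lem:completion}(ii), $v=e^{ih}v_0$, where $v_0\in1+J_Q$ and $h\in Q_\infty$ is a self-adjoint element that commutes with $p(P)$ modulo $J_Q$. The path $e^{ith}v_0$ shows that $p^*c=[\Ad(v_0)p,p]=0$. Hence $c=0$, and $p_\infty\psi=\Ad(v_1)\iota_Q$ for a unitary $v_1\in1+Q_\infty$.

Now $v_1$ commutes with $p(P)$ and $v_1Qv_1^*\subseteq p(P)_\infty$. By the one-sided intertwining argument \cite[Proposition 2.3.5]{R1}, $p$ is approximately unitarily equivalent to an isomorphism. This isomorphism induces $\kappa$ and represents $(\alpha,\beta)$.
\end{proof}

\section{Reduced free products}\label{sec:free}
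In this section we shall construct equivalences. All free products are reduced and taken with respect to faithful tracial states. Those that we use are simple and have a unique tracial state by \cite{Av}. We write $A''$ for the weak closure in the GNS representation, and $\mathrm{supp}(h)\in A''$ for the support projection of $h$.

\begin{pro}\label{pro:free}
Let $A=*_{i}A_i$ and $B=*_{i}B_i$ be simple monotracial free products of countably many unital separable nuclear C$^*$-algebras. Assume that there are trace-preserving isomorphisms $\alpha_i:A_i''\to B_i''$. Then $A\approx B$. If $h\in A_1$ and $k\in B_1$ are non-zero positive elements with $\alpha_1(\mathrm{supp}(h))=\mathrm{supp}(k)$, then $\overline{hAh}\approx\overline{kBk}$.
\end{pro}
\begin{proof}
We first find trace-preserving unital c.p.\ maps $\theta_{i,n}:A_i\to B_i$ that converge pointwise to $\alpha_i$ in $\|\cdot\|_2$. Since $B_i''$ is hyperfinite, it is enough to approximate the inclusion of a finite-dimensional unital subalgebra $F\subseteq B_i''$. The Choi--Effros theorem gives unital c.p.\ approximations $\sigma_n:F\to B_i$. Given $\epsilon>0$, we have $(1-\epsilon)\tau\sigma_n\leq\tau$ on $F$ for large $n$. Then $(1-\epsilon)\sigma_n+(\tau-(1-\epsilon)\tau\sigma_n)(\cdot)1$ is as required.

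By \cite{BD}, there is a trace-preserving unital c.p.\ map $\theta_n:A\to B$ that acts on reduced words letter by letter through the $\theta_{i,n}$. These maps converge in $\|\cdot\|_2$ to the isomorphism $\alpha=*_i\alpha_i$. Let $\theta:A\to B_\infty$ be the induced map, and put $\Theta=\theta\otimes\id_\cC$.

Let $G\subseteq B_\infty$ be generated by the algebras $(B_i)_\infty$. Let $J_i\subseteq(B_i)_\infty$ consist of the $\|\cdot\|_2$-null sequences, and let $I$ be the ideal of $G$ generated by all the $J_i$. Then $\theta(A)\subseteq G$. Modulo $I$, the map $\theta$ is a homomorphism and is independent of the choice of the $\theta_{i,n}$. We claim that
\begin{equation}\label{eq:kill}
\Theta(w)I=0\qquad(w\in\fJ(A)).
\end{equation}

Let $y$ be a reduced word whose first and last letters are not in $B_i$. Let $e$ be the projection of $L^2(B)$ onto the span of $1$ and the reduced words that do not begin in $B_i$. Then $(1-e)y(1-e)=0$, and $ebe=\tau(b)e$ for $b\in B_i$. Hence
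\[
\|byb'\|\leq\|y\|\bigl(\|b\|_2\|b'\|+\|b\|\|b'\|_2\bigr)\qquad(b,b'\in B_i).
\]
Let $\Phi_i$ be the conditional expectation onto $B_i$, applied termwise to sequences. Expanding in reduced words, we obtain $j^*gj=j^*\Phi_i(g)j$ for $g\in G$ and $j\in J_i$.

Thus $j^*g^*\theta(\cdot)gj$ is represented by a sequence of c.p.\ maps into the nuclear algebra $B_i$. It follows that $j^*g^*\Theta(w^*w)gj=0$. The Schwarz inequality gives $\Theta(w)gj=0$, which proves (\ref{eq:kill}).

An element of the closure of $I\odot\cC$ that annihilates $I$ is zero. Therefore $\fJ(\theta)$ is a homomorphism, and it is independent of the choice of the $\theta_{i,n}$. In particular it is unchanged when we pass to a subsequence. So the maps $\fJ(\theta_n)$ converge pointwise to a homomorphism $\beta$. Let $\theta_n'$ be the corresponding maps of $B$ to $A$. The same independence, applied to $\theta_n'\theta_n$ and $\theta_n\theta_n'$, shows that $(\alpha,\beta)$ is invertible.

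For the last statement put $f=(k^{1/n})_n$, where $\|k\|\leq1$. Then $(1-f)\theta(h)\in J_1$. For $w\in\fJ(\overline{hAh})\subseteq\fJ(A)$, the element $(1-f)\Theta(w)$ therefore lies in the closure of $I\odot\cC$, and it is zero by (\ref{eq:kill}). Hence the maps $k^{1/n}\theta_n(\cdot)k^{1/n}$ show that $(\alpha,\beta)$ restricts to a morphism from $\overline{hAh}$ to $\overline{kBk}$. By symmetry it is an equivalence.
\end{proof}

Let $S_n$ be the free product of $n$ copies of $C([0,1])$ with Lebesgue measure, that is, the C$^*$-algebra of $n$ free semicircular elements. We shall use the isomorphisms
\begin{equation}\label{eq:known}
S_n\cong S_\infty\quad(2\leq n\leq\infty),\qquad \cZ*S_\infty\cong S_\infty
\end{equation}
of Shlyakhtenko \cite{Sh} and of Hirshberg and Phillips \cite{HP}, respectively. The next lemma is a C$^*$-version of R\u{a}dulescu's compression argument \cite{Ra}.

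\begin{lem}\label{lem:corner}
Let $0<t<1$. Let $F$ be the simple unital AF algebra with $K_0(F)=\mathbb{Q}+\mathbb{Q}t\subseteq\mathbb{R}$ and order unit $1$, and let $p\in F$ be a projection of trace $t$. Then $p(F*S_\infty)p\cong pFp*S_\infty$.
\end{lem}
\begin{proof}
Choose non-zero projections $p_1,\dots,p_m\in F$ with sum $1$ such that $p=p_1+p_2$ and each $p_j$ is equivalent to some $r_j\in\{p_1,p_2\}$. Take $v_j\in F$ with $v_j^*v_j=p_j$ and $v_jv_j^*=r_j$, where $v_1=p_1$ and $v_2=p_2$. Let $s_i$ be the semicircular generators of $S_\infty$. The corner is generated by $pFp$ and the elements $y^i_{jl}=t^{-1/2}v_js_iv_l^*$. They form a $pFp$-valued semicircular system with covariance
\[
\mathbb{E}(y^i_{jl}\,x\,y^{i'}_{l'j'})=\delta_{ii'}\delta_{jj'}\delta_{ll'}\,t^{-1}\tau(r_lx)\,r_j\qquad(x\in pFp).
\]
When $j<l$ and $r_j=r_l$, replace $y^i_{jl}$ with its real and imaginary parts multiplied by $\sqrt2$. Up to adjoints we then have generators of three types, which are supported by $(p_1,p_1)$, $(p_2,p_2)$ and $(p_1,p_2)$. They are free over $pFp$, their distribution depends only on their type, and each type occurs infinitely often.

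Cutting the semicircular generators of $pFp*S_\infty$ by $p_1$ and $p_2$, we get a generating family with the same description. Both traces are faithful, so the algebras are isomorphic.
\end{proof}

\begin{pro}\label{pro:all t}
Let $\Gamma\in\mathfrak{G}_0$. Then $C_r^*(\Gamma)\approx S_\infty$. For every $t\in(0,1]$ there is a positive element $h\in C_r^*(\Gamma)$ such that $d_\tau(h)=t$ and $\overline{hC_r^*(\Gamma)h}\approx S_\infty$.
\end{pro}
\begin{proof}
The von Neumann algebra of a countably infinite abelian group is isomorphic to $L^\infty([0,1])$ by a trace-preserving map. So the first statement, which is the case $t=1$, follows from Proposition \ref{pro:free} and (\ref{eq:known}).

Let $t<1$. Choose positive elements with $d_\tau=t$ in the first free factors of $C_r^*(\Gamma)$, $S_n$ and $\cZ*S_\infty$, where $n$ is the number of free factors of $\Gamma$. Call them $h$, $k$ and $l$. Zero is an accumulation point of the spectra of $k$ and $l$. The algebra $S_\infty$ has strict comparison and stable rank one (see \cite[Section 6.3]{Rob}). Hence the images of $k$ and $l$ in $S_\infty$ generate isomorphic hereditary subalgebras by \cite[Propositions 3.2 and 3.4]{N1}.

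The algebras $\cZ$, $F$ and $pFp$ all generate the hyperfinite II$_1$ factor. Proposition \ref{pro:free} and Lemma \ref{lem:corner} now give
\begin{align*}
\overline{hC_r^*(\Gamma)h}&\approx\overline{kS_nk}\cong\overline{l(\cZ*S_\infty)l}\approx p(F*S_\infty)p\\
&\cong pFp*S_\infty\approx\cZ*S_\infty\cong S_\infty .\qedhere
\end{align*}
\end{proof}

\section{Main result}
We attach to a $P_1$-$P_2$-equivalence bimodule $Z$ the triple $([X],\dim Y,K_*(Z))$, where $X$ and $Y$ are as in Theorem \ref{thm:rigid}. It depends multiplicatively on $Z$.

\begin{thm}\label{thm:main}
For $i=1,2$, let $D_i$ be a separable simple nuclear $\cZ$-stable C$^*$-algebra satisfying the UCT, let $\Gamma_i\in\mathfrak{G}_0$, and put $P_i=D_i\otimes C_r^*(\Gamma_i)$. Let $X$ be a $D_1$-$D_2$-equivalence bimodule, $t$ a positive number and $\kappa:K_*(P_1)\to K_*(P_2)$ a graded isomorphism. Then $([X],t,\kappa)$ is attached to some $P_1$-$P_2$-equivalence bimodule if and only if
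\begin{equation}\label{eq:compatible}
\langle\kappa(x),\sigma\otimes\tau\rangle=t\,\langle x,\Tr_\sigma^X\otimes\tau\rangle\qquad(x\in K_0(P_1),\ \sigma\in T(D_2)).
\end{equation}
In particular, $P_1$ and $P_2$ are Morita equivalent if and only if such a triple exists.
\end{thm}
\begin{proof}
Necessity follows from (\ref{eq:trace}). For sufficiency we may assume that $t\leq1$, by passing to inverses.

The algebra $D_2$ is Morita equivalent to a non-unital algebra $D$ that has no unbounded trace and has $T_1(D)$ compact. If $D_2$ has no trace, take $D_2\otimes\K$. Otherwise take the hereditary subalgebra generated by a positive element of $D_2\otimes\K$ whose rank function is finite and continuous and whose spectrum accumulates at zero \cite[Theorem 6.6]{ERS}. Composing with bimodules of the form $X'\otimes C_r^*(\Gamma_i)$, we may assume that $D_1=D_2=D$ and that $X$ is trivial.

Put $A=C_r^*(\Gamma_1)$. By Proposition \ref{pro:all t} there are a hereditary subalgebra $B=\overline{hC_r^*(\Gamma_2)h}$ with $d_\tau(h)=t$ and an equivalence $(\alpha,\beta)$ from $A$ to $B$. Put $Q=D\otimes B\subseteq P_2$. The groups $\Gamma_i$ have the Haagerup property, so $A$ and $B$ satisfy the UCT \cite{Tu}. The traces of $P_1$ and $Q$ are the products of the traces of $D$ with the unique tracial states of $A$ and $B$. Hence $P_1$ and $Q$ satisfy ($*$).

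By Lemma \ref{lem:J}(iv), the maps $\id_D\otimes\theta_n$ show that $(\id\otimes\alpha,\id\otimes\beta)$ is an equivalence from $P_1$ to $Q$. Identify $K_*(Q)$ with $K_*(P_2)$. The tracial state of $B$ is $t^{-1}\tau$, so (\ref{eq:compatible}) says that $\kappa$ is compatible with $\id\otimes\alpha$. Theorem \ref{thm:iso} gives an isomorphism $\gamma:P_1\to Q$ and unitaries $u_n\in1+Q$ such that $K_*(\gamma)=\kappa$ and $\fJ(\Ad(u_n)\gamma)\to\id\otimes\beta$ pointwise.

Let $Z=\overline{QP_2}$, with $P_1$ acting through $\gamma$, and let $X'$ and $Y'$ be its invariants. Put $Y=\mathrm{supp}(h)\ell^2\Gamma_2$, with $L(\Gamma_1)$ acting through $\alpha$. Then $\dim Y=t$, and the left side of (\ref{eq:XY}) is the Hilbert module $D\otimes Y$.

By (\ref{eq:compact}), we can map $\cC$ onto a weakly dense subalgebra of $L(\Gamma_2)^{\mathrm{op}}$ so that $\K(Y)\subseteq C^*(A,\cC)$. Let $\pi_Y$ and $\pi_{Y'}$ be the resulting representations of $\fJ(A)$ on $Y$ and $Y'$. They are non-zero by Lemma \ref{lem:J}(ii). Hence they are irreducible, and the image of $\pi_Y$ contains $\K(Y)$.

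Let $\Pi$ be the action of $\fJ(P_1)=D\otimes\fJ(A)$ on $D\otimes Y$ through $\gamma$. Since $\theta_n\to\alpha$ strongly, $\beta(w)$ acts on $Y$ as $\pi_Y(w)$. Therefore
\[
\Ad(u_n)\circ\Pi\longrightarrow\id_D\otimes\pi_Y
\]
pointwise in norm. By (\ref{eq:XY}), the kernel of $\Pi$ is $D\otimes\ker\pi_{Y'}$. So $\pi_Y$ and $\pi_{Y'}$ have the same kernel, and they are unitarily equivalent because the image of $\pi_Y$ contains $\K(Y)$. Hence $Y'\cong Y$.

It follows that $\Pi\circ(\id_D\otimes\pi_Y)^{-1}$ restricts to an automorphism of $D\otimes\K(Y)$ whose class in $\Pic(D)$ is $[X']$. This automorphism is approximately inner, so $X'\otimes A$ acts trivially on $K_*(P_1)$. Consequently the triple attached to $(X'\otimes A)^*\otimes_{P_1}Z$ is $([D],t,\kappa)$.
\end{proof}

If the $D_i$ are unital, then non-zero projections over $P_2$ are determined up to equivalence by their $K_0$-classes (see \cite{R1} and \cite{R2}). In this case $P_1\cong P_2$ if and only if there is a triple satisfying (\ref{eq:compatible}) with $\kappa([1])=[1]$.

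\begin{cor}\label{cor:Picard}
Let $P=D\otimes C_r^*(\Gamma)$ be as in Theorem \ref{thm:main}. The image of the homomorphism
\[
\Pic(P)\longrightarrow\Pic(D)\times\Rp\times\Aut(K_0(P))\times\Aut(K_1(P))
\]
consists exactly of the elements that satisfy (\ref{eq:compatible}). In particular, it is surjective if all traces vanish on $K_0(P)$. If $D$ has a unique tracial state $\sigma$ and no unbounded trace, then
\[
\mathcal{F}(P)=\{t>0\ |\ (\sigma\otimes\tau)_*\circ\kappa=t(\sigma\otimes\tau)_*\text{ for some }\kappa\in\Aut(K_0(P))\}.
\]
\end{cor}
\begin{proof}
The first statement is the case $P_1=P_2$ of the theorem. For the last one, the inclusion $\subseteq$ is clear. Conversely, we have $T(Z)=T(X)\dim Y$ by (\ref{eq:trace}), so we may apply the theorem with $X$ trivial.
\end{proof}

We now turn to examples.

\begin{ex}
Let $P=\cW\otimes C_r^*(\F_n)$. Then $\Pic(P)$ maps onto $\Pic(\cW)\times\Rp$. By \cite[Corollary 4.2]{N1}, $\Out(P)$ is the subgroup on which $T(X)\dim Y=1$. Hence we have a surjective homomorphism
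\[
\Out(\cW\otimes C_r^*(\F_n))\longrightarrow\Pic(\cW)\cong\Out(\cW)\rtimes\Rp .
\]
Thus even the trace scaling automorphisms of $\cW\otimes\K$ are induced by automorphisms of $P$, although these preserve the trace of $P$.
\end{ex}

\begin{ex}
Since $C_r^*(\F_n)$ has $K_0=\mathbb{Z}[1]$ and $K_1=\mathbb{Z}^n$, we have
\[
K_i(D\otimes C_r^*(\F_n))\cong K_i(D)\oplus K_{1-i}(D)^{n}.
\]
Traces vanish on the second summand of $K_0$. Assume that they also vanish on $K_0(D_1)$, as they do for Kirchberg algebras. Then $D_1\otimes C_r^*(\F_m)$ and $D_2\otimes C_r^*(\F_n)$ are Morita equivalent if and only if they have isomorphic K-groups and $D_1$ is Morita equivalent to $D_2$.

The second condition cannot be omitted. Take stably projectionless classifiable algebras $D_1$ and $D_2$ with a unique tracial state, no unbounded trace and zero pairing, such that $K_*(D_1)=(\mathbb{Z}^4,\mathbb{Z}^4)$ and $K_*(D_2)=(\mathbb{Z}^3,\mathbb{Z}^3)$ (see \cite{El}). Then $D_1\otimes C_r^*(\F_2)$ and $D_2\otimes C_r^*(\F_3)$ are simple exact $\cZ$-stable algebras satisfying the UCT. Both have K-groups $(\mathbb{Z}^{12},\mathbb{Z}^{12})$, a unique tracial state and zero pairing. They generate isomorphic II$_1$ factors by \cite{OA}. By Corollary \ref{cor:cancel} they are not Morita equivalent.
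\end{ex}

The argument of Section \ref{sec:Picard} also separates non-nuclear tensor factors.

\begin{pro}
Let $\Gamma_1,\dots,\Gamma_m,\Lambda_1,\dots,\Lambda_n\in\mathfrak{G}$. Then $C_r^*(\Gamma_1\times\cdots\times\Gamma_m)$ and $C_r^*(\Lambda_1\times\cdots\times\Lambda_n)$ are Morita equivalent if and only if $m=n$ and, after a permutation, $C_r^*(\Gamma_j)$ is Morita equivalent to $C_r^*(\Lambda_j)$ for every $j$.
\end{pro}
\begin{proof}
Call the two algebras $P$ and $Q$, and let $Z$ be a $P$-$Q$-equivalence bimodule. Their tracial states are unique, so $\cH=Z\otimes_Q\ell^2(\prod_i\Lambda_i)$ is an equivalence correspondence between the two group factors. By the theorem of Ozawa and Popa (\cite{OP}, \cite[Chapter 15]{BO}), the tensor decomposition of such a factor is unique up to permutation, amplification and unitary conjugacy. That is, $m=n$ and, after a permutation, $\cH\cong\bigotimes_iY_i$ for some $L(\Gamma_i)$-$L(\Lambda_i)$-equivalence correspondences $Y_i$.

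Fix $j$, put $\Lambda'=\prod_{i\neq j}\Lambda_i$, and let $L$ be the right action of $L(\Lambda')$ on $\cH$. As in the proof of Theorem \ref{thm:rigid}, both
\[
C_r^*(\Gamma_j)\otimes\K\Bigl(\bigotimes_{i\neq j}Y_i\Bigr)\quad\text{and}\quad\K\bigl(Z\otimes_Q(C_r^*(\Lambda_j)\otimes\ell^2\Lambda')\bigr)
\]
are simple ideals of $C^*(P,L)$ that act non-degenerately on $\cH$. Hence they are equal, and $C_r^*(\Gamma_j)$ is Morita equivalent to $C_r^*(\Lambda_j)$. The converse is obvious.
\end{proof}

We have not determined the kernel of the homomorphism in Corollary \ref{cor:Picard}. Nor have we extended Theorem \ref{thm:main} from $\mathfrak{G}_0$ to $\mathfrak{G}$. Theorem \ref{thm:iso} would apply to any two groups in $\mathfrak{G}$ whose reduced C$^*$-algebras satisfy the UCT and are equivalent modulo nuclear maps, but the equivalences of Section \ref{sec:free} use the free product structure.

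\end{document}
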